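\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\myparagraph}[1]{{\smallskip\noindent{\bf #1}}}
\newcommand{\mycase}[1]{\mbox{{\underline{Case #1}}:\/}}
\newcommand{\braced}[1]{{\left\{ #1 \right\}}}
\newcommand{\NP}{{\mathbb{NP}}}
\newcommand{\pmtn}{{\mbox{\rm pmtn}}}
\newcommand{\algCover}{{\sc AlgCover}}
\newcommand{\algEnergy}{{\sc AlgEnergy}}
\newcommand{\slack}{{\mbox{\it slack}}}
\newcommand{\short}{{\mbox{\it short}}}
\newcommand{\rem}{{\mbox{\it rem}}}
\newcommand{\tmin}{t_{\min}}
\newcommand{\tmax}{t_{\max}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{{\noindent\bf Proof:\/}}{$\Box$\vskip 0.1in}


\begin{document}

\title{Minimum Energy Scheduling in Near-Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A processor can save energy by sleeping when it has nothing to do, but each
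wake-up costs a fixed amount $L$. Given $n$ preemptive jobs with release times
and deadlines, we want a feasible schedule on one such processor that uses the
least energy. The fastest known exact algorithms, due to Baptiste, Chrobak and
D\"urr, take time $O(n^5)$ in general and $O(n^4)$ for unit jobs. We give a
deterministic $O(n^3\log n)$-time algorithm for jobs of arbitrary length, which
improves both bounds. If the optimum is at most the cost of $g\ge 2$ wake-ups, the
running time is $O(n^2g\log g)$. We also show that the problem becomes $\NP$-hard
when the processor has a second sleep state. This answers a question of the
same authors.
\end{abstract}

\section{Introduction}

\paragraph{Power management strategies.}
A processor that is on draws power whether or not it is working. A power-down
mechanism lets it sleep instead, at the price of some energy spent on waking up.
Sleeping therefore pays off only in long idle periods. When jobs have some slack,
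the scheduler can create such periods by deciding when the work is done.

\myparagraph{Scheduling to minimize energy consumption.}
We study the basic offline form of this problem, denoted $1|r_j;\pmtn|E$. There
are $n$ jobs with release times, deadlines and processing times, and one
processor on which they may be preempted. An idle period of length $x$ costs
$\min\braced{x,L}$, and the total cost is to be minimized. For $L=1$ the cost is
the number of idle periods, or \emph{gaps}.

Irani and Pruhs~\cite{IP} asked whether the problem is polynomial.
Baptiste~\cite{Bap} gave an $O(n^7)$-time algorithm for unit jobs. Baptiste,
Chrobak and D\"urr~\cite{BCD} then solved the general problem in time $O(n^5)$,
and the case of unit jobs in time $O(n^4)$. As far as we know, neither bound has
been improved since; see the accounts in \cite{AKK,Bid,CFH,CGLN}.

\myparagraph{Our results.}
We solve $1|r_j;\pmtn|E$ in time $O(n^3\log n)$
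(Theorem~\ref{thm: energy}). The algorithm is deterministic and strongly
polynomial, and it makes no assumption on the processing times, on the job windows
or on $L$. More precisely, if $E^\ast$ is the optimum and
$\kappa=2+\min\braced{n,E^\ast/L}$, it runs in time $O(n^2\kappa\log\kappa)$.

The final section of \cite{BCD} asks whether the problem remains polynomial for
processors with several power-down states. We show that it does not, unless
$\mathbb{P}=\NP$. Two sleep states suffice for $\NP$-hardness, even if all jobs
but one have unit length (Theorem~\ref{thm: hard}).

Section~\ref{sec: preliminaries} introduces an auxiliary covering problem, and
Section~\ref{sec: idea} describes our approach informally. We solve the covering
problem in Section~\ref{sec: cover} and reduce energy minimization to it in
Section~\ref{sec: energy}. The hardness proof is in Section~\ref{sec: hard}.

\myparagraph{Other relevant work.}
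Earlier work has gained speed by approximating or by restricting the input.
There is an $O(n^2\log n)$-time $2$-approximation for the number of gaps with
unit jobs~\cite{CFH}, and an $O(n\log n)$-time $35/18$-approximation for the total
energy, including the energy spent on the jobs~\cite{AKK}. Faster exact algorithms
exist when release times and deadlines are ordered in the same way~\cite{ABC}.
Other objectives involving gaps are studied in \cite{CGLN}.

On several processors, the problem is polynomial for unit jobs~\cite{DGH} and has
constant-factor approximations in general~\cite{AGKK,AKK}.
Bidlingmaier~\cite{Bid} recently proved it $\NP$-hard for two processors. One
processor with speed scaling and a sleep state also gives an $\NP$-hard
problem~\cite{AA,KS}. Like those proofs, our hardness proof encodes a number
problem in the way flexible work is distributed among gadgets, but it uses a
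single processor of fixed speed.

\section{Preliminaries}
\label{sec: preliminaries}

\myparagraph{Minimum-energy scheduling.}
We use the model of \cite{BCD}. Time consists of unit slots $[t,t+1)$. Job $j$
must receive $p_j\ge1$ slots in its \emph{window} $[r_j,d_j)$, and each slot serves
at most one job. These data and $L\ge1$ are integers, and arithmetic operations
take unit time. A \emph{gap} is a maximal idle interval between two busy slots.
The cost $E(S)$ of a schedule $S$ is the sum of $\min\braced{x,L}$ over the lengths
$x$ of its gaps. For $u\le v$, let
\[
\slack(u,v)\;=\;v-u-\sum_{j:\;u\le r_j,\;d_j\le v}p_j .
\]
By Hall's theorem, an instance is feasible if and only if all slacks are
non-negative. It is enough to check the pairs in which $u$ is a release time and
$v$ is a deadline.

\myparagraph{Simplifying assumptions.}
The earliest-deadline rule tests feasibility in time $O(n\log n)$, so we assume
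that the instance is feasible. Let $\tmin=\min_jr_j-L$ and $\tmax=\max_jd_j+L$.
It is convenient to charge all maximal idle intervals of the \emph{horizon}
$[\tmin,\tmax)$, including the first and the last. The resulting cost is
$\hat E(S)=E(S)+2L$.

\myparagraph{The covering problem.}
We write $[a..b]$ for $\braced{a,\ldots,b}$. An instance of the covering problem
has $m$ \emph{bins}, with positive integer sizes $c_1,\ldots,c_m$. Let
$C_i=c_1+\cdots+c_i$ and $C_0=0$. Bin $i$ consists of the \emph{cells}
$C_{i-1}+1,\ldots,C_i$. There are also $N$ \emph{supplies}. Each supply has a
\emph{range}, which is an interval of bins, and an \emph{amount} $q\ge1$, and we
view it as $q$ \emph{tokens} with this range. A token can be matched to one cell
of a bin in its range.

For a set $T$ of \emph{skipped} bins, the \emph{shortfall} $\short(T)$ is the least
number of cells outside $T$ that a matching leaves unmatched. The task is to
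compute
\[
D_g\;=\;\min\braced{\short(T)\;:\;|T|\le g},\qquad g=0,\ldots,\gamma,
\]
for a given $\gamma\ge2$. Cells and tokens serve only in the analysis; our
algorithms never list them.

We add one more supply, the \emph{filler}, with range $[1..m]$ and amount $C_m$.
Order the supplies by the right ends of their ranges, with the filler last, and
number the tokens $1,2,\ldots$ in this order.

\myparagraph{Plans.}
Let $1\le a\le m+1$. An \emph{$a$-plan} is a pair $(T,u)$ with $T\subseteq[a..m]$
and $C_{a-1}\le u\le C_m$. Its \emph{demand} is the set of those cells among
$C_{a-1}+1,\ldots,u$ that lie outside the bins of $T$. The plan is
\emph{$s$-feasible} if its whole demand can be matched using only tokens
$1,\ldots,s$, and among them only those whose ranges start at bin $a$ or later.
Decreasing $u$ preserves feasibility. Define
\[
U_s(a,g)\;=\;\max\braced{u\;:\;\text{some $a$-plan $(T,u)$ with $|T|\le g$ is $s$-feasible}}.
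\]
We call $U_s(a,\cdot)$ \emph{row $a$}. The \emph{frontier} of a value $u<C_m$ is the
bin that contains cell $u+1$. Clearly $U_0(a,g)=C_{\min\braced{a-1+g,\,m}}$.
Moreover, if $s^\ast$ is the number of tokens before the filler, then
\begin{equation}\label{eq: D}
D_g\;=\;\min\braced{t\ge0\;:\;U_{s^\ast+t}(1,g)=C_m}.
\end{equation}

\begin{lemma}[basic properties]\label{lem: basic}
{\rm (a)} $U_s(a,g)$ is non-decreasing in $s$ and in $g$. If it has frontier $i$,
then $U_s(a,g+1)\ge C_i$.

{\rm (b)} If the range of token $s$ starts before bin $a$, then
$U_s(a,\cdot)=U_{s-1}(a,\cdot)$.

{\rm (c)} If $a\le l$ and $U_s(a,h)\ge C_{l-1}$, then $U_s(a,g)\ge U_s(l,g-h)$ for
all $g\ge h$.
\end{lemma}

\begin{proof}
Monotonicity and (b) follow from the definition. For the rest of (a), skip bin $i$
as well. For (c), concatenate an $a$-plan that ends at $C_{l-1}$ with an $l$-plan.
The first uses only tokens whose ranges start before $l$, and the second uses none
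of these.
\end{proof}

\myparagraph{An outline of the algorithms.}
Algorithm~{\algCover} maintains the table $U_s$ as $s$ grows and obtains the values
$D_g$ from (\ref{eq: D}). Algorithm~{\algEnergy} turns a scheduling instance into a
covering instance with $O(n)$ bins and supplies, in which the optimum of $\hat E$
equals $\min_g(gL+D_g)$.

\section{Main Idea}
\label{sec: idea}

This section is informal. Think of a bin as a potential gap. Skipping the bin means
sleeping there, a token is a unit of work that can fill it, and a filler token is a
slot in which the processor is on but idle.

\paragraph{What we keep from earlier work.}
Two ideas come from \cite{Bap,BCD}. The first is to add the work in order of
deadlines and to cut a solution where the least urgent work is placed. The second
is the inversion trick of \cite{BCD}, which tabulates how far one can get with $g$
gaps. Our table $U$ is the analogue of theirs. For long jobs, \cite{BCD} also
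computes a table with four indices, at linear cost per entry. We do without it.

\paragraph{Counting events.}
When tokens are added one at a time, an entry of $U$ usually just grows by one or
stays as it is. Something else happens only when an entry $U(a,h)$ reaches the end
of a bin $l-1$. Its plan can then be continued by any $l$-plan, so row $a$ has to be
replaced by its pointwise maximum with a shifted copy of row $l$. Entries never
decrease, so each triple $(a,h,l)$ causes at most one such event in the whole
computation. This gives $O(n^3)$ events, and an $O(n^4)$-time algorithm.

\paragraph{Handling an event in logarithmic time.}
The main new fact is that once row $a$ catches up with a shifted copy of row $l$, it
never falls behind again. So an event overwrites one interval of row $a$. We can
find this interval by binary search and record it with a pointer. Keeping a list
of candidates, each of which is best on an interval, is familiar from algorithms
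for least-weight subsequences~\cite{GG,HL}. There it is justified by a quadrangle
inequality on the weights. Here we justify it by splicing two plans and uncrossing
the sets that violate Hall's condition.

\section{Minimizing the Shortfall}
\label{sec: cover}

We first describe the effect of one token, and then prove the catching-up
property.

\paragraph{Adding a token.}
Let token $s$ have range $[\lambda..\rho]$, and fix a row $a\le\lambda$. Entry $h$ of
this row is \emph{active} if $C_{\lambda-1}\le U_{s-1}(a,h)<C_\rho$. An active entry
\emph{fires} if $U_{s-1}(a,h)+1=C_{l-1}$ for some $l$, which we then denote by
$l(h)$. Note that $l(h)>\lambda$. By Lemma~\ref{lem: basic}(a), $l(h)$ is strictly
increasing on the entries that fire.

\begin{lemma}[recurrence]\label{lem: recurrence}
Let $\delta_g=1$ if entry $g$ is active, and $\delta_g=0$ otherwise. Then
\begin{equation}\label{eq: recurrence}
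U_s(a,g)\;=\;\max\Bigl\{\,U_{s-1}(a,g)+\delta_g\,,\;
\max_{h\le g,\ h\text{ fires}}U_{s-1}(l(h),g-h)\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
The plan of an active entry can be extended by one cell using token $s$. Together
with Lemma~\ref{lem: basic}(c), this shows that the left-hand side is at least the
right-hand side.

For the converse, let $(T,u)$ realize $U_s(a,g)$. We may assume that
$u>U_{s-1}(a,g)$, so every matching of the demand uses token $s$. Choose one in
which token $s$ is matched to the latest possible cell. Let this be cell $v+1$, in
bin $i$.

We claim that each later cell of the demand is matched to a token whose range
starts after $i$. Suppose that such a cell, in a bin $i'\ge i$, is matched to a token
$\sigma<s$ whose range starts at or before $i$. Then the range of $\sigma$ contains
$i$. By the order of the tokens, the range of $s$ contains $i'$. So the two tokens
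can be swapped, contrary to the choice of the matching.

By the claim, no later cell of bin $i$ is in the demand. Let
$h=|T\cap[a..i-1]|$. The demand up to cell $v$ is matched without token $s$, so
$U_{s-1}(a,h)\ge v$.

\noindent\mycase{1} $u<C_i$. Then $u=v+1$, and
$v\le U_{s-1}(a,h)\le U_{s-1}(a,g)<u$. Thus entry $g$ is active and
$u=U_{s-1}(a,g)+1$.

\noindent\mycase{2} $u\ge C_i$. Then $v+1=C_i$, and the claim gives
$u\le U_{s-1}(i+1,g-h)$. If $U_{s-1}(a,h)\ge C_i$, then Lemma~\ref{lem: basic}(c)
would give $U_{s-1}(a,g)\ge u$. Hence $U_{s-1}(a,h)=v$, so entry $h$ fires with
$l(h)=i+1$.
\end{proof}

\paragraph{Comparing two rows.}
The next lemma is the key to the running time. It is important that its hypothesis
allows equality, for otherwise ties would defeat the binary search.

\begin{lemma}[catching up]\label{lem: catch}
Let $a<l$ and $0\le h\le f\le g$. If $U_s(a,f)\ge U_s(l,f-h)$, then
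$U_s(a,g)\ge U_s(l,g-h)$.
\end{lemma}

\begin{proof}
We fix $s$ and omit it. Let $e=U(l,f-h)$ and $u=U(l,g-h)$. If $u=e$, the lemma
follows from monotonicity. So let $u\ge e+1$, and let $i\ge l$ be the frontier of
$e$. There is a feasible $l$-plan $(A,u)$ with $|A|\le g-h$, and a feasible $a$-plan
$(B,e)$ with $|B|\le f$.

A token \emph{meets} a set $X$ of cells if it can be matched to some cell of $X$.
For $b\in\braced{a,l}$, let $N_b(X)$ be the number of tokens among $1,\ldots,s$ that
meet $X$ and whose ranges start at $b$ or later. By Hall's theorem, a $b$-plan is
infeasible exactly when its demand has a subset $X$ with $|X|>N_b(X)$. Let $\cal A$
be the demand of $(A,u)$, and let $\cal B$ be the demand of $(B,e+1)$. The latter
exceeds the demand of $(B,e)$ by at most one cell. Therefore
\begin{equation}\label{eq: hall}
|X|\le N_l(X)\ \text{ for }X\subseteq{\cal A},\qquad
|X|\le N_a(X)+1\ \text{ for }X\subseteq{\cal B}.
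\end{equation}

\smallskip\noindent\emph{Splicing.}
For $v\in[l-1..i]$, let
\[
A_v=(A\cap[l..v])\cup(B\cap[v+1..i]),\qquad
B_v=(B\cap[a..v])\cup(A\cap[v+1..m]).
\]
The $l$-plan $(A_i,e+1)$ is feasible, because its demand is contained in $\cal A$.
Let $v$ be the smallest index for which the $l$-plan $(A_v,e+1)$ is feasible. By the
definition of $e$, we have $|A_v|\ge f-h+1$. Since
$|A_v|+|B_v|\le|A|+|B|\le f+g-h$, it follows that $|B_v|\le g-1$. So it suffices to
prove that the $a$-plan $(B_v\cup\braced{v},u)$ is feasible.

Suppose that it is not, and let $Y$ be a subset of its demand with $|Y|>N_a(Y)$.
Write $Y=Y_1\cup Y_2$, where $Y_1$ lies in bins before $v$ and $Y_2$ in bins after
$v$. Then $Y_1$ is contained in the demand of $(B,e)$, and $Y_2\subseteq{\cal A}$.
If $Y_1$ had no cell in a bin $\ge l$, the matchings of $(B,e)$ and $(A,u)$ would use
disjoint tokens on $Y_1$ and $Y_2$, and together they would match $Y$. So the last
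bin $y$ that contains a cell of $Y_1$ satisfies $l\le y<v$.

By the choice of $v$, the $l$-plan $(A_y,e+1)$ is infeasible. Let $X$ be a subset of
its demand with $|X|>N_l(X)$. Write $X=X_1\cup X_2$, where $X_1\subseteq{\cal A}$
lies in bins up to $y$ and $X_2\subseteq{\cal B}$ lies in bins after $y$. The set
$X_2$ has a cell in some bin $x\in[y+1..v]$. Otherwise $X$ would be contained in the
demand of the feasible plan $(A_v,e+1)$.

\smallskip\noindent\emph{Uncrossing.}
We claim that
\begin{equation}\label{eq: uncross}
N_l(X_1\cup Y_2)+N_a(Y_1\cup X_2)\;\le\;N_l(X)+N_a(Y).
\end{equation}
Since ranges are intervals, we have the following two facts.
\begin{description}
\item{(i)} If a token meets $X_2$ and its range starts at or before $y$, then its
range contains $y$, so it meets $Y$.
\item{(ii)} If a token meets both $Y_1$ and $Y_2$, then its range contains $x$, so it
meets $X$.
\end{description}
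We check (\ref{eq: uncross}) token by token. A token whose range starts in
$[a..l-1]$ is counted on the left only if it meets $Y_1$ or $X_2$. It then meets $Y$,
by (i). Now take a token whose range starts at $l$ or later. If it is counted once on
the left, it meets $X$ or $Y$. If it is counted twice, it meets both sets of one of
the pairs $(X_1,Y_1)$, $(Y_2,X_2)$, $(X_1,X_2)$, $(Y_2,Y_1)$. In each case it meets
both $X$ and $Y$; the third case uses (i) and the fourth uses (ii). This proves the
claim.

The unions $X_1\cup Y_2\subseteq{\cal A}$ and $Y_1\cup X_2\subseteq{\cal B}$ are
unions of disjoint sets. So (\ref{eq: hall}) and (\ref{eq: uncross}) give
\[
|X|+|Y|\;=\;|X_1\cup Y_2|+|Y_1\cup X_2|\;\le\;N_l(X)+N_a(Y)+1\;\le\;|X|+|Y|-1,
\]
a contradiction.
\end{proof}

\paragraph{Outline of the algorithm.}
The algorithm has one \emph{stage} for each supply. Consider a supply with range
$[\lambda..\rho]$ and amount $q$, preceded by $s_0$ tokens. At the start of its stage
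we have the table $W=U_{s_0}$, for $g\le\gamma$, with the frontier stored next to each
entry. By \emph{step $t$} we mean the addition of token $s_0+t$, where $1\le t\le q$.

Rows $l>\lambda$ do not change during the stage, and these are the only other rows
that appear in (\ref{eq: recurrence}). So we can update the rows $a\le\lambda$
separately, keeping $W$ fixed. Define $\rem(l,x)=C_i-W(l,x)$ if $W(l,x)<C_\rho$ and
$i$ is its frontier. Otherwise let $\rem(l,x)=\infty$.

The row being updated is stored as a sequence of \emph{pieces}. A piece is an
interval of indices with a label $(l,h,t_0)$, which says that these entries were
copied from row $l$, with shift $h$, in step $t_0$. For an index $g$ in the piece, let
$w=W(l,g-h)$. The \emph{value of $g$ at time $t$} is
\[
Z_t(g)\;=\;\begin{cases}
w+\max\braced{0,\,t-t_0}&\text{if }w<C_\rho,\\
w&\text{otherwise.}\end{cases}
\]
The \emph{frontier of $g$} is that of $w$, and its \emph{firing time} is
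$t_0+\rem(l,g-h)$. These notions always refer to the current pieces.

\paragraph{Algorithm~{\algCover}.}
Start with $W=U_0$ and process the supplies in order. In each stage, do the
following for every row $a\le\lambda$.
\begin{enumerate}
\item Leave the entries with $W(a,g)<C_{\lambda-1}$ unchanged. Put all other entries
in one piece, labeled $(a,0,0)$.
\item While the smallest firing time $t$ is at most $q$, execute the following
\emph{event}. Let $h$ be the smallest index with firing time $t$, and let $l-1$ be its
frontier. Find the largest $g^\ast\le\gamma$ such that
\begin{equation}\label{eq: test}
W(l,g-h)\;>\;Z_{t-1}(g)
\end{equation}
for all $g\in[h..g^\ast]$. Remove $[h..g^\ast]$ from the existing pieces and make it a
new piece, labeled $(l,h,t)$.
\item Output the values $Z_q(g)$, with their frontiers, as the new entries of row $a$.
\end{enumerate}
At the end of the stage, replace the old rows of $W$ by the new ones. In the stage of
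the filler, record as $D_g$ the first time $t\ge0$ at which entry $g$ of row $1$ has
value $C_m$.

\begin{lemma}[correctness of {\algCover}]\label{lem: correct}
Fix a stage and a row $a\le\lambda$. After all events with times at most $t$, every
index $g$ in a piece satisfies $Z_t(g)=U_{s_0+t}(a,g)$, and the other entries are
correct as well. In each event, (\ref{eq: test}) holds for $g=h$ and fails for every
$g>g^\ast$.
\end{lemma}

\begin{proof}
The entries set aside in item~1 form a prefix of the row and are not active. By
(\ref{eq: recurrence}) they do not change during the stage. For the others we use
induction on $t$, the case $t=0$ being clear.

Consider step $t$, and write $U=U_{s_0+t-1}$. Before this step all firing times are at
least $t$. So an entry in a piece is active exactly when its $w$ is below $C_\rho$, and
it fires exactly when its firing time is $t$. Recall that $W(l,\cdot)=U(l,\cdot)$ for
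$l>\lambda$.

An entry overwritten in step $t$ gets a firing time larger than $t$. Hence the events
of this step use increasing indices $h$, and these are entries that fire. Let $H$ be
the set of indices used so far in this step. We show that after each event
\begin{equation}\label{eq: invariant}
Z_{t-1}(g)\;=\;\max\Bigl\{U(a,g)\,,\ \max_{h'\in H,\ h'\le g}U(l(h'),g-h')\Bigr\}.
\end{equation}
This is true for $H=\emptyset$. Consider the next event, with index $h$ and
$l=l(h)$. Entry $h$ has not been overwritten in this step, so
$Z_{t-1}(h)=C_{l-1}-1<W(l,0)$. Thus (\ref{eq: test}) holds for $g=h$.

Suppose that (\ref{eq: test}) fails at some $f\ge h$. By (\ref{eq: invariant}), either
$U(a,f)\ge U(l,f-h)$, or $U(l(h'),f-h')\ge U(l,f-h)$ for some $h'\in H$. In the first
case apply Lemma~\ref{lem: catch} to the rows $a<l$. In the second case apply it to the
rows $l(h')<l$, with shift $h-h'$. In both cases (\ref{eq: test}) fails at every
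$g\ge f$. So the event overwrites exactly those entries that it improves, and
(\ref{eq: invariant}) is preserved.

Now consider the end of step $t$. An overwritten entry satisfies
$Z_t(g)=Z_{t-1}(g)\ge U(a,g)+1$. Any other entry satisfies $Z_{t-1}(g)=U(a,g)$ and
$Z_t(g)=U(a,g)+\delta_g$. Hence $Z_t(g)$ equals the right-hand side of
(\ref{eq: recurrence}), with the inner maximum restricted to $H$.

This restriction loses nothing. An entry $h\notin H$ that fires was overwritten by an
event with some index $h'<h$. Then $U(l(h'),h-h')\ge U(a,h)+1=C_{l(h)-1}$. By
Lemma~\ref{lem: basic}(c), $U(l(h'),g-h')\ge U(l(h),g-h)$ for all $g\ge h$.
\end{proof}

\begin{theorem}\label{thm: cover}
Algorithm~{\algCover} computes $D_0,\ldots,D_\gamma$ in time
$O(m(m+N)\gamma\log\gamma)$. Within the same time bound, for any one $g\le\gamma$, we
can find a set $T$ with $|T|\le g$ and $\short(T)=D_g$.
\end{theorem}

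\begin{proof}
The values are correct by Lemma~\ref{lem: correct} and (\ref{eq: D}).

At the start of a stage we build a range-minimum tree on each array
$\rem(l,\cdot)$. This takes time $O(m\gamma)$, as does writing out the new rows. The
earliest firing time in a piece, and the smallest index that attains it, can then be
found in time $O(\log\gamma)$. We keep the pieces of the current row in a balanced
search tree ordered by index, and in a heap ordered by this pair.

To execute an event, we take $h$ from the heap and walk through the pieces from the
one containing $h$ to the right, testing (\ref{eq: test}) at the last index of each. If
a test fails, we find $g^\ast$ by binary search within that piece. Otherwise
$g^\ast=\gamma$. This is correct by the last sentence of Lemma~\ref{lem: correct}. Each
test within a known piece takes constant time. All visited pieces except the first and
the last are deleted, and an event creates or modifies only $O(1)$ pieces. So the
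amortized cost of an event is $O(\log\gamma)$.

An event in row $a$ with index $h$ raises $U(a,h)$ from $C_{l-1}-1$ to at least
$C_{l-1}$. Entries never decrease, so each triple $(a,h,l)$ occurs at most once over
all stages. Hence there are at most $m^2(\gamma+1)$ events.

The entries of row $1$ that equal $C_m$ form a suffix, which grows only through events.
Tracking its first index gives all the values $D_g$ at an extra cost of $O(\log\gamma)$
per event and per entry. The time bound follows.

To recover $T$, we attach to each entry the set of bins that its plan skips. Initially
this set is $[a..\min\braced{a-1+g,m}]$. It stays the same while the entry grows by
single cells. When an event overwrites entry $g$, the new set is the union of the set
of entry $h$ at that moment and the set of $W(l,g-h)$. We store the first of these as a
pointer in the new piece, and we represent a union by a node with two pointers, created
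only when the entry fires or is written out. There are $O(m(m+N)\gamma)$ nodes, and one
traversal recovers the set attached to entry $g$ of row $1$ at time $D_g$.
\end{proof}

\section{Minimizing the Energy}
\label{sec: energy}

We now return to scheduling. We first find $O(n)$ intervals in which all sleeping can
be done. They play a role similar to that of the maximal gaps in the skeletons of
\cite{AKK}.

\paragraph{Frames.}
Let ${\cal R}=\braced{\tmin,r_1,\ldots,r_n}$ and
${\cal D}=\braced{d_1,\ldots,d_n,\tmax}$. We define \emph{frames}
$G_i=[\alpha_i,\beta_i)$, starting from $\alpha_1=\tmin$ and $\beta_1=\min{\cal D}$.
Given $G_i$, we proceed as follows.
\begin{itemize}
\item If some job has $\alpha_i<r_j$ and $d_j\le\beta_i$, obtain $G_{i+1}$ by advancing
the left end to the next element of $\cal R$.
\item Otherwise, if $\beta_i<\tmax$, obtain $G_{i+1}$ by advancing the right end to the
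next element of $\cal D$.
\item Otherwise stop, and let $m=i$.
\end{itemize}
At the end, $\alpha_m=\max{\cal R}$ and $\beta_m=\tmax$. So every element of $\cal R$ is
a left end, every element of $\cal D$ is a right end, and $m\le2n+1$. Also, by induction,
$\alpha_{i+1}<\beta_i$ for $i<m$.

\begin{lemma}[frames]\label{lem: frames}
{\rm (a)} There is no job $j$ and frame $G_i$ with $\alpha_i<r_j$ and $d_j<\beta_i$.

{\rm (b)} Every interval of the horizon that contains no job window lies in some frame.
\end{lemma}

\begin{proof}
Property (a) holds for $G_1$, and both kinds of steps preserve it. For (b), let $[u,v)$
be such an interval. Let $G_i$ be the last frame with $\alpha_i\le u$. If $i=m$, we are
done. Otherwise the left end advances after $G_i$, so some job has
$r_j\ge\alpha_{i+1}>u$ and $d_j\le\beta_i$. Its window is not contained in $[u,v)$, so
$v<d_j\le\beta_i$.
\end{proof}

\paragraph{The covering instance.}
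Frame $G_i$ becomes a bin of size $c_i=\slack(\alpha_i,\beta_i)$. There are two kinds of
supplies.
\begin{itemize}
\item For each $i<m$, a \emph{link} with range $[i..i+1]$ and amount
$\slack(\alpha_{i+1},\beta_i)$.
\item For each job $j$, let $a_j=\max\braced{i:\alpha_i\le r_j}$ and
$b_j=\min\braced{i:\beta_i\ge d_j}$. If $a_j<b_j$, we add a supply with range
$[a_j..b_j]$ and amount $p_j$.
\end{itemize}
All sizes and amounts are non-negative. Let $Q(a,b)$ be the total amount of the supplies
whose ranges lie in $[a..b]$. For a vector $y$, write $y[a..b]=y_a+\cdots+y_b$.

\begin{lemma}[slacks]\label{lem: slack}
For all $a\le b$, we have $\slack(\alpha_a,\beta_b)=c[a..b]-Q(a,b)$.
\end{lemma}

\begin{proof}
Expand the slacks on the right-hand side. The lengths of the frames and of their overlaps
telescope to $\beta_b-\alpha_a$. On the left-hand side, $p_j$ is subtracted exactly when
$a\le a_j$ and $b\ge b_j$. We check that the same holds on the right.

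If $a_j<b_j$, the window of $j$ lies in no frame. So $p_j$ appears only in the supply of
job $j$, which is counted under this very condition.

If $b_j\le a_j$, the window lies in $G_i$ exactly for $i\in[b_j..a_j]$, and in
$[\alpha_{i+1},\beta_i)$ exactly for $i\in[b_j..a_j-1]$. Let $k$ be the size of
$[a..b]\cap[b_j..a_j]$; the condition says that $k>0$. In that case $p_j$ is subtracted
$k$ times through the bins and added $k-1$ times through the links. If $k=0$, it does not
appear.
\end{proof}

Call a vector $y$ of $m$ non-negative integers \emph{admissible} if the scheduling
instance stays feasible when we add, for each $i$, a \emph{dummy job} of length $y_i$ with
window $G_i$. Let $I=\slack(\tmin,\tmax)$ be the number of idle slots in the horizon.

\begin{lemma}[dummy jobs]\label{lem: dummy}
A vector $y$ of non-negative integers is admissible if and only if
\begin{equation}\label{eq: admissible}
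y[a..b]\;\le\;\slack(\alpha_a,\beta_b)\qquad\text{for all }a\le b.
\end{equation}
For any set $T$ of bins, the maximum of $y[1..m]$ over the admissible vectors that vanish
outside $T$ is $I-\short(T)$.
\end{lemma}

\begin{proof}
Condition (\ref{eq: admissible}) is clearly necessary. For sufficiency it is enough to
check the intervals $[u,v)$ with $u\in{\cal R}$ and $v\in{\cal D}$. If such an interval
contains no frame, its condition holds because the original instance is feasible.
Otherwise it contains exactly the frames $G_a,\ldots,G_b$, for some $a\le b$ with
$\alpha_a=u$ and $\beta_b=v$, and its condition is (\ref{eq: admissible}).

By Lemma~\ref{lem: slack}, (\ref{eq: admissible}) says that $Q(a,b)\le(c-y)[a..b]$ for all
$a\le b$. By Hall's theorem, this holds if and only if all tokens can be matched with at
most $c_i-y_i$ of them in each bin $i$. Call a matching of all tokens \emph{complete}. (The
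filler is not included here.) Taking $y=0$ shows that complete matchings exist. By
Lemma~\ref{lem: slack}, each of them leaves exactly $I$ cells unmatched.

The maximum in the lemma is therefore $I$ minus the least number of cells outside $T$ left
unmatched by a complete matching. Augmenting paths extend any matching to a complete one
and keep all matched cells matched. So this least number is $\short(T)$.
\end{proof}

\begin{lemma}[reduction]\label{lem: reduction}
We have $\min_S\hat E(S)=\min_{0\le g\le m}(gL+D_g)$. Given a set $T$ with $|T|\le g$, a
schedule with $\hat E\le gL+\short(T)$ can be constructed in time $O(n^2(g+1))$.
\end{lemma}

\begin{proof}
Let $S$ be a schedule, and let $g$ be the number of its maximal idle intervals in the
horizon that have length at least $L$. None of them contains a job window, so we can
assign each to a frame that contains it. Let $y_i$ be the total length assigned to $G_i$.
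Then $y$ is admissible and has at most $g$ non-zero entries. By Lemma~\ref{lem: dummy},
\[
\hat E(S)\;=\;gL+I-y[1..m]\;\ge\;gL+D_g .
\]
Since $D_m=0$, values $g>m$ need not be considered.

Conversely, let $|T|\le g$. Start from $y=0$, and raise each $y_i$ with $i\in T$ in turn
as far as (\ref{eq: admissible}) allows. This takes time $O(n^2)$ per coordinate. The sets
of job units that can be matched to slots form a transversal matroid, so this maximal
vector also has maximum sum, namely $I-\short(T)$. Schedule the real and dummy jobs by the
earliest-deadline rule. The result has $O(n)$ segments.

We now make the dummy jobs contiguous, one at a time. Consider the interval from the first
to the last slot of dummy job $i$; it lies in $G_i$. Any other job executed there has a
window that starts at or before $\alpha_i$, or ends at or after $\beta_i$. For real jobs
this is Lemma~\ref{lem: frames}(a), and for dummy jobs it follows from the monotonicity of
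the frames. Call a slot of the interval \emph{early} if it is idle or holds another job of
the first kind. Call it \emph{late} if it is not early and does not hold job $i$.

Reorder the interval so that the early slots come first, then those of job $i$, and then
the late slots, keeping the order within each class. Early slots move only to the left and
late slots only to the right, all within $G_i$. So the schedule remains feasible. A dummy
job that was already contiguous lies outside the interval or inside one class, so it stays
contiguous. Each reordering only permutes segments and takes time $O(n)$.

Finally, delete the dummy jobs. At most $g$ maximal idle intervals contain a former dummy
job, and each costs at most $L$. The others have total length at most
$I-y[1..m]=\short(T)$.
\end{proof}

\paragraph{Algorithm~{\algEnergy}.}
Construct the covering instance. Delete the bins of size $0$ and the supplies of amount
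$0$, and restrict the ranges to the remaining bins. This does not change the values $D_g$,
and no remaining range is empty because a complete matching exists. Run {\algCover} for
$\gamma=2,4,8,\ldots$, until
\[
\gamma\ge m\qquad\text{or}\qquad\gamma L\;\ge\;\min_{g\le\gamma}\,(gL+D_g).
\]
Take the minimizing $g$, recover its set $T$, and output the schedule given by
Lemma~\ref{lem: reduction}.

\begin{theorem}\label{thm: energy}
Algorithm~{\algEnergy} computes an optimal schedule for $1|r_j;\pmtn|E$ in time
$O(n^3\log n)$. More precisely, it runs in time $O(n^2\kappa\log\kappa)$, where
$\kappa=2+\min\braced{n,E^\ast/L}$ and $E^\ast$ is the optimum.
\end{theorem}

\begin{proof}
When the algorithm stops, no $g>\gamma$ can give a smaller value of $gL+D_g$. So the output
is optimal by Lemma~\ref{lem: reduction}.

The minimum of $gL+D_g$ over all $g$ is $E^\ast+2L$, and it is attained at some
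$g\le2+E^\ast/L$. Hence the algorithm stops no later than the first
$\gamma\ge\min\braced{m,\,2+E^\ast/L}$, so $\gamma=O(\kappa)$. The covering instance is
built in time $O(n^2)$ and has $m,N=O(n)$. The bound now follows from
Theorem~\ref{thm: cover} and Lemma~\ref{lem: reduction}, by summing a geometric series.
\end{proof}

\section{Two Sleep States}
\label{sec: hard}

Suppose now that the processor has two sleep states. The shallow state draws half the
power of the active state, and waking up from it costs $M$, where $M$ is part of the input.
The deep state draws no power, and waking up from it costs $6M$. A gap of length $x$ then
costs
\[
\phi(x)\;=\;\min\braced{x,\;x/2+M,\;6M}.
\]

\begin{theorem}\label{thm: hard}
Minimizing the sum of $\phi$ over all gaps is $\NP$-hard, even if all jobs but one have
unit length.
\end{theorem}

\begin{proof}
We reduce from {\sc Partition}~\cite{GJ}. Given positive integers $x_1,\ldots,x_k$, let
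$M=1+\sum_ix_i$. Let $w_1,\ldots,w_{2k}$ be the numbers $M+x_i$ together with $k$ copies of
$M$. Two parts of equal sum must then have equal cardinality, so the $w_i$ can be split into
two parts of equal sum if and only if the $x_i$ can. Note that $M\le w_i<2M$. Let
$\Sigma=\sum_iw_i$.

\smallskip\noindent\emph{Construction.}
For each number $w=w_i$, let $H=H_i=4M+3w$, and create a \emph{region} of $2H+2$ slots. If
the region starts at time $o$, it has two unit jobs, with windows
\[
[\,o+2w,\;o+H+1)\qquad\text{and}\qquad[\,o+H+1,\;o+2H-2w+2).
\]
Place the regions in a row. Before, between and after them, put single slots, each occupied
by a unit job whose window is that slot. Finally, add a \emph{long job} of length $2\Sigma$
whose window is the union of all these slots and regions.

The total length of the gaps is $\Lambda=\sum_i2H_i-2\Sigma$ in every schedule. Let
\[
\psi(x)\;=\;4\phi(x)-3x\;=\;\min\braced{x,\;4M-x,\;24M-3x}.
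\]
Four times the cost of a schedule equals $3\Lambda$ plus the sum of $\psi$ over its gaps. We
show that the latter sum is at least $-6\Sigma$, and that this value is attained if and only
if the $w_i$ can be split evenly.

\smallskip\noindent\emph{One region.}
The two unit jobs cut the remaining slots of a region into three \emph{sections}, of lengths
$u$, $v-u$ and $2H-v$, where $2w\le u\le H\le v\le2H-2w$. Each gap lies in one section.

The function $\psi$ is concave and $\psi(0)=0$, so it is subadditive. Thus, if a section of
length $x$ has $z$ idle slots, its gaps contribute at least $\psi(z)$. By concavity,
$\psi(z)\ge\psi^-(x)$, where $\psi^-(x)=\min\braced{0,\psi(x)}$. This inequality is strict
for $0<z<x$, because $\psi$ is not constant on $[0,x]$. So the region contributes at least
\[
\Phi(u,v)\;=\;\psi^-(u)+\psi^-(v-u)+\psi^-(2H-v),
\]
which is a concave function on the rectangle of possible pairs $(u,v)$.

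From $M\le w<2M$ we get
\[
\psi(2w)>0,\qquad\psi(H-2w)=-w,\qquad\psi(H)=-3w,\qquad\psi(2H-4w)=-6w .
\]
Hence $\Phi=-6w$ at the corners $(H,H)$ and $(2w,2H-2w)$, and $\Phi=-4w$ at the other two
corners. Every other point of the rectangle is a convex combination of corners with positive
weight on one of the last two, so there $\Phi>-6w$.

It follows that the region contributes at least $-6w$, with equality in exactly two cases.
\begin{itemize}
\item $(u,v)=(H,H)$, and the long job has no slot in the region.
\item $(u,v)=(2w,2H-2w)$, and the long job fills both outer sections and has no slot in the
middle one. It then has $4w$ slots in the region.
\end{itemize}

\noindent\emph{All regions.}
The sum of $\psi$ over all gaps is thus at least $-6\Sigma$. Equality can be attained if and
only if the long job can be scheduled by giving it $0$ or $4w_i$ slots in each region $i$.
Its length is $2\Sigma$, so this is possible if and only if some of the $w_i$ add up to
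$\Sigma/2$.
\end{proof}

\section{Final Comments}
\label{sec: final}

We have reduced the time needed to solve $1|r_j;\pmtn|E$ from $O(n^5)$ to $O(n^3\log n)$,
and shown that a second sleep state makes the problem $\NP$-hard.

We have not determined the true complexity of the problem with one sleep state. One would
like a quadratic or even near-linear algorithm, and we know of no lower bound that excludes
either. Our bound is $O(n^2)$ when $E^\ast/L$ is bounded, but we could not obtain a subcubic
bound in general. Our analysis charges one event to each triple $(a,h,l)$, so further
progress along these lines seems to require computing only a small part of the table.

Theorem~\ref{thm: hard} uses numbers written in binary and shows only weak $\NP$-hardness.
We have not studied how well the problem with several sleep states can be approximated.

\end{document}
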